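\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\VMO}{\mathrm{VMO}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Necessary and sufficient conditions for Schauder estimates]{Fractional elliptic equations in divergence form:\\ necessary and sufficient conditions for Schauder estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

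\begin{abstract}
We determine when the solutions of $L^su=f$ gain $2s$ derivatives in the H\"older--Zygmund scale $\C^\beta$. Here $L=-\dive(A(x)\nabla)$, with Dirichlet or Neumann boundary condition. If $A$ has vanishing mean oscillation, the interior estimate of order $\beta$ holds if and only if $A$ and $\dive A$ belong to $\C^{\beta-2}$. This is true for all $\beta>0$, provided that for $\beta=1,2$ the oscillation is $o(1/|\log r|)$, a rate that cannot be relaxed to $O(1/|\log r|)$. In $C^1$ domains we find the exact conditions for the global estimates of noninteger order $\beta<2$. For measurable coefficients in Lipschitz domains, an estimate of noninteger order $\beta$ holds if and only if local solutions of a homogeneous equation are uniformly of class $\C^\beta$ and cannot grow like $r^\beta$ over arbitrarily long ranges of scales.
\end{abstract}

\maketitle

\section{Introduction}

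Let $\Omega\subset\R^n$ be a bounded Lipschitz domain and let $A(x)$ be a real, symmetric, measurable matrix with eigenvalues in $[\Lambda_1,\Lambda_2]\subset(0,\infty)$. The operator
$$L=-\dive(A(x)\nabla),$$
with either the Dirichlet or the Neumann (conormal) boundary condition, is selfadjoint in $L^2(\Omega)$. Its powers $L^s$, $s>0$, are defined by the spectral theorem. We are concerned with the solution $u=L^{-s}f$ of $L^su=f$. In the Neumann case we let $L^{-s}$ annihilate constants.

Caffarelli and Stinga \cite{CS} proved, for $0<\alpha,s<1$, that $f\in C^{0,\alpha}$ gives interior regularity of order $\beta=\alpha+2s$ in two situations: when $\beta<1$ and $A$ is continuous, and when $1<\beta<2$ and $A\in C^{0,\beta-1}$. They also treated data in $L^p$, and obtained boundary estimates in domains of class $C^1$ and $C^{1,\beta-1}$, respectively. Our purpose is to replace these sufficient conditions by necessary and sufficient ones, and to remove the restriction on $\beta$.

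Let $\C^\sigma=B^\sigma_{\infty,\infty}$, $\sigma\in\R$, be the H\"older--Zygmund scale. For $\sigma>0$ this is a H\"older class if $\sigma$ is not an integer and a Zygmund class if it is. The letter $U$ stands for $\Omega$ or $\Ob$, and membership in $\C^\sigma(U)$ is required only locally in $U$. Let $\D^\alpha(U)$ be the space of bounded functions in $\C^\alpha(U)$. If $U=\Ob$ we take $\alpha<1$ and, in the Dirichlet case, we also require these functions to vanish on $\partial\Omega$. The \emph{estimates of order $\beta$ in $U$} are the inclusions
\begin{align}
L^{-s}\D^\alpha(U)&\subset\C^\beta(U), &&\beta=\alpha+2s,\quad\alpha>0,\label{S}\\
L^{-s}L^p(\Omega)&\subset\C^\beta(U), &&\beta=2s-n/p>0,\quad 1<p<\infty.\label{Sp}
\end{align}
By the uniform boundedness principle, each of them is equivalent to the corresponding inequality between norms.

Put $\Omega_r(x)=\Omega\cap B_r(x)$. For a compact set $K\subset U$ let
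$$\omega_K(r)=\sup_{x\in K,\ \rho\leq r}\ \fint_{\Omega_\rho(x)}\Big|A-\fint_{\Omega_\rho(x)}A\Big|.$$
We write $A\in\VMO(U)$ if $\omega_K(r)\to0$ as $r\to0$ for every such $K$. The vector $\dive A$ has the distributions $\sum_i\partial_iA^{ij}$ as components. We start with the interior result.

\begin{thm}[Interior regularity]\label{thm:interior}
Let $\beta>0$ and $A\in\VMO(\Omega)$. If $\beta=1$ or $\beta=2$, assume also that
\begin{equation}\label{log}
\lim_{r\to0}\omega_K(r)\log(1/r)=0\quad\hbox{for every compact}~K\subset\Omega.
\end{equation}
Then any one of the estimates \eqref{S}, \eqref{Sp} of order $\beta$ holds in $\Omega$ if and only if
\begin{equation}\label{coef}
A\in\C^{\beta-2}(\Omega)\quad\hbox{and}\quad\dive A\in\C^{\beta-2}(\Omega).
\end{equation}
\end{thm}

Condition \eqref{coef} is empty for $\beta\leq1$, and for $1<\beta\leq2$ it involves only $\dive A$. Thus the H\"older continuity of $A$ assumed in \cite[Theorems~1.1 and 1.2]{CS} matters only through its divergence. For example, $A=\operatorname{diag}(a(x_2),b(x_1))$ satisfies \eqref{coef} for all $\beta<2$, whatever the positive continuous functions $a$ and $b$ are. The standing hypotheses cannot be removed. Without $\VMO$, condition \eqref{coef} is neither necessary nor sufficient. At both $\beta=1$ and $\beta=2$, the theorem is false if the quantity in \eqref{log} is only bounded. See Section~\ref{sec:examples}.

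At the boundary only some directions need to be controlled uniformly. Given linear subspaces $V_z\subset\R^n$, $z\in\partial\Omega$, consider the condition
\begin{equation}\label{B}
\Big|\int_\Omega Ae\cdot\nabla\varphi\Big|\leq Cr^{\beta-1}\bigg(|e|+\frac{\dist(e,V_z)}{(r+|x-z|)^{\beta-1}}\bigg)\int_\Omega|\nabla\varphi|.
\end{equation}
It is required for all $e\in\R^n$, $r>0$ and $x\in\Ob$, all points $z\in\partial\Omega$ nearest to $x$, and all $\varphi$ supported in $B_r(x)$ that belong to $H^1_0(\Omega)$ (Dirichlet case) or to $H^1(\Omega)$ (Neumann case).

\begin{thm}[Boundary regularity]\label{thm:boundary}
Let $\Omega$ be a $C^1$ domain with unit normal $\nu$, and let $A\in\VMO(\Ob)$. Consider any one of the estimates \eqref{S}, \eqref{Sp} of order $\beta$ in $\Ob$.
\begin{enumerate}[$(1)$]
\item If $\beta<1$, it holds.
\item If $1<\beta<2$, in the Dirichlet case it holds if and only if $\Omega$ is a $C^{1,\beta-1}$ domain and \eqref{B} is satisfied with $V_z=\R\nu(z)$.
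\item If $1<\beta<2$, in the Neumann case it holds if and only if \eqref{B} is satisfied for some $C^{0,\beta-1}$ field of hyperplanes $V_z$.
\end{enumerate}
\end{thm}

In part (2), condition \eqref{B} holds as soon as $\dive A=\dive F$ for a matrix $F\in C^{0,\beta-1}(\Ob)$. The smoothness of $\partial\Omega$ assumed in \cite{CS} is therefore necessary for the Dirichlet problem. It is not necessary for the Neumann problem, see Remark~\ref{rem:Neumann}.

Our third theorem assumes nothing beyond ellipticity and the Lipschitz character of $\Omega$. Fix an integer $m>\beta/2$. Let $\H(x,R)$ be the space of bounded weak solutions of $L^mh=0$ in $\Omega_R(x)$, the boundary condition being imposed on $h,Lh,\ldots,L^{m-1}h$ along $\partial\Omega\cap B_R(x)$. When $\beta<2$ we may take $m=1$, and these are the $L$-harmonic functions. Let
$$\|u\|_{x,r}=\|u\|_{L^\infty(\Omega_r(x))},\qquad E_\beta(u;x,r)=\inf_{\deg P\leq\beta}\|u-P\|_{x,r},$$
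where $P$ runs over polynomials. We call $\beta$ \emph{resonant} on a set $K$ if there is $M$ such that, for some $0<r<R\leq1$ with $R/r$ arbitrarily large, one can find $x\in K$ and $h\in\H(x,R)$ with
$$M^{-1}\rho^\beta\leq\|h\|_{x,\rho}\leq M\rho^\beta\quad\hbox{for all}~r\leq\rho\leq R.$$

\begin{thm}[Measurable coefficients in Lipschitz domains]\label{thm:general}
Let $\beta>0$ be a noninteger and let $U=\Omega$ or $\Ob$. Any one of the estimates \eqref{S} with $\alpha<1$, or \eqref{Sp}, of order $\beta$ holds in $U$ if and only if the following are true for every compact $K\subset U$.
\begin{enumerate}[\rm(a)]
\item There is $C$ such that $E_\beta(h;x,r)\leq C(r/R)^\beta\|h\|_{x,R}$ for all $x\in K$, $0<r\leq R\leq1$ and $h\in\H(x,R)$.
\item The order $\beta$ is not resonant on $K$.
\end{enumerate}
\end{thm}

Condition (a) alone gives the estimates of all lower orders by a simple summation (Remark~\ref{rem:lower}). The point of the theorem is that it decides the limiting order, where both outcomes occur. By Theorem~\ref{thm:interior} the limiting order is attained for a typical H\"older continuous $A$, and it is not attained in the first example of Section~\ref{sec:examples}.

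Dirichlet data that do not vanish on $\partial\Omega$ contribute a single singular profile. In contrast with \cite[Theorem~6.1]{CS}, we use the profile of $L$ itself and not that of a half space.

\begin{cor}[Data not vanishing on the boundary]\label{cor:profile}
In the Dirichlet case, suppose that \eqref{S} holds in $\Ob$ with $\beta$ not an integer. Then for every $f\in C^{0,\alpha}(\Ob)$ and $z\in\partial\Omega$ there is a polynomial $P_z$ of degree less than $\beta$ such that
$$|L^{-s}f(x)-f(z)L^{-s}1(x)-P_z(x)|\leq C\|f\|_{C^{0,\alpha}(\Ob)}|x-z|^\beta,\quad x\in\Omega.$$
\end{cor}

Two cases are settled less explicitly. At the boundary and for noninteger $\beta>2$, the criterion is that of Theorem~\ref{thm:general} (see also Remark~\ref{rem:nores}), and we do not translate it into a condition on $A$. At the integer orders not covered by Theorem~\ref{thm:interior}, we only show that \eqref{S}, with $\alpha<1$, is equivalent to an embedding that depends on $\beta$ alone (Proposition~\ref{prop:reduction}).

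We now comment on related work. For smooth coefficients and domains, Grubb \cite{Grubb} derived estimates of all orders from Seeley's theory, with an arbitrarily small loss in the H\"older scale. The results of \cite{CS} were extended to parabolic operators by Biswas and Stinga \cite{BS}, and Arya and Kumar \cite{AK} proved continuity of the gradient for Dini coefficients. For the degenerate equations that arise in the extension problem, higher order estimates were obtained in \cite{STV} and, under Dini mean oscillation conditions, in \cite{DJV}. All these works give sufficient conditions on the whole matrix $A$. For the local equation, it is classical that $L$ can be treated in nondivergence form when $\dive A$ is bounded, and conditions close to \eqref{log} appear in the mean oscillation gradient estimates of Nguyen \cite{Nguyen}. The regularity of harmonic functions was related to heat kernel bounds in \cite{CJKS,GY}, and to Liouville theorems, below the limiting exponent, in \cite{Tortone}.

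We do not use the extension problem, but we borrow several other ideas. Smoothness spaces defined by a semigroup are classical \cite{Komatsu,Stinga}. The reproducing formula of Lemma~\ref{lem:local} is, for $m=1$, that of Coulhon, Jiang, Koskela and Sikora \cite{CJKS}. The iteration follows Campanato \cite{Campanato} and Caffarelli \cite{Caffarelli}, as in \cite{CS}. Recovering the coefficients from harmonic coordinates is in the spirit of DeTurck and Kazdan \cite{DK}. Condition (b) is an analogue of the absence of bounded solutions in the theory of exponential dichotomies \cite{SS}.

Section~\ref{sec:powers} reduces the estimates to an embedding, and Section~\ref{sec:iteration} contains the perturbation tools. Theorem~\ref{thm:interior} is proved in Section~\ref{sec:interior}, and its hypotheses are tested in Section~\ref{sec:examples}. Sections~\ref{sec:boundary} and~\ref{sec:general} contain the proofs of Theorems~\ref{thm:boundary} and~\ref{thm:general}. The latter proof depends only on Section~\ref{sec:powers}.

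\smallskip

\noindent\textbf{Notation.} Constants may depend on $A$, $\Omega$, the exponents and the compact sets involved. We put $r_j=2^{-j}$ and, for bounded $u$ and $\beta>0$,
$$\|u\|_{\beta;x}=\|u\|_\infty+\sup_{0<r\leq1}r^{-\beta}E_\beta(u;x,r),\qquad\|u\|_{\beta;K}=\sup_{x\in K}\|u\|_{\beta;x}.$$
Then $u\in\C^\beta(U)$ exactly when $\|u\|_{\beta;K}<\infty$ for all compact $K\subset U$. For $-1<\sigma\leq0$, a distribution $g$ is in $\C^\sigma(\Omega)$ exactly when $|\langle g,\varphi\rangle|\leq Cr^{n+1+\sigma}\|\nabla\varphi\|_\infty$ for all $\varphi\in C_c^\infty(B_r(x))$ of mean zero, uniformly for $x$ in compact sets and $r$ small. See \cite{Campanato,Triebel}. Comparing best polynomials at consecutive dyadic radii gives the following standard facts.
\begin{enumerate}[(P1)]
\item If $0<\gamma\leq\beta$, then $\|u\|_{\gamma;x}$ is comparable to $\|u\|_\infty+\sup_{r\leq1}r^{-\gamma}E_\beta(u;x,r)$.
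\item A polynomial attaining $E_\beta(u;x,r)$ has coefficients at most $C\|u\|_{\beta;x}\log(2/r)$.
\item If $\beta$ is not an integer and $E_\beta(u;x,r)\leq\eta r^\beta$ for $r\leq R$, then $u$ has a Taylor polynomial $T_xu$ of degree less than $\beta$, linear in $u$, with $\|u-T_xu\|_{x,r}\leq C\eta r^\beta$ for $r\leq R$.
\end{enumerate}

\section{Fractional powers and adapted H\"older spaces}\label{sec:powers}

In this section $A$ is only measurable and $\Omega$ is Lipschitz. Our statements are unaffected if we multiply $A$ by a constant and dilate $\Omega$. We may thus assume that $\Lambda_2\leq1$ and that every ball of radius $2$ meeting $\partial\Omega$ lies in a Lipschitz chart.

\subsection{Known facts}

The operators $e^{-tL}$ are contractions on $L^q(\Omega)$, $1\leq q\leq\infty$. For integers $k\geq0$ and $0<t\leq1$, the kernel of $(tL)^ke^{-tL}$ is bounded by
\begin{equation}\label{gauss}
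C_kt^{-n/2}e^{-c|x-y|^2/t},
\end{equation}
see \cite[Chapter~6]{Ouhabaz}. For large $t$ the semigroup decays exponentially, once the mean is subtracted in the Neumann case. With this convention in the first formula,
\begin{equation}\label{powers}
L^{-s}f=\frac1{\Gamma(s)}\int_0^\infty e^{-tL}f\,\frac{dt}{t^{1-s}},\qquad
L^\tau v=c_{\tau,k}\int_0^\infty(I-e^{-tL})^kv\,\frac{dt}{t^{1+\tau}}\quad(0<\tau<k).
\end{equation}
Hence $L^{-s}$ is bounded on $L^\infty$, and $\|L^\tau v\|_q\leq C\|v\|_q^{1-\tau/k}\|L^kv\|_q^{\tau/k}$. By this moment inequality, $(tL)^\tau e^{-tL}$ is bounded on $L^\infty$, uniformly in $t\leq1$, for every real $\tau\geq0$.

The wave equation for $L$ has propagation speed at most one \cite{CoSi}. Therefore, if $\Phi$ is even and integrable and $\widehat\Phi$ is supported in $[-1,1]$, then $\Phi(\rho\sqrt L)$ enlarges supports by at most $\rho$. If $\Phi$ is also a Schwartz function and $\rho\leq1$, its kernel is bounded by $C\rho^{-n}$, because \eqref{gauss} gives $\|(1+\rho^2L)^{-n}\|_{L^2\to L^\infty}\leq C\rho^{-n/2}$.

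Let $\mathcal V$ be $H_0^1(\Omega)$ or $H^1(\Omega)$, according to the boundary condition. A \emph{test function} in $B_r(x)$ is an element of $\mathcal V$ whose support is a compact subset of $B_r(x)$. We say that $Lv=g-\dive F$ in $\Omega_r(x)$ if $\zeta v\in\mathcal V$ for all $\zeta\in C_c^\infty(B_r(x))$ and
$$\int_\Omega A\nabla v\cdot\nabla\varphi=\int_\Omega(g\varphi+F\cdot\nabla\varphi)$$
for all test functions. For $x\in\Ob$ and $r\leq1$, the Lax--Milgram lemma in the closure of the test functions and Stampacchia's truncation argument \cite{Stampacchia} give a solution with
\begin{equation}\label{solve}
\|v\|_{x,r}\leq Cr^2\|g\|_{x,r}+Cr\Big(\fint_{\Omega_r(x)}|F|^{n+1}\Big)^{1/(n+1)}.
\end{equation}
By the De Giorgi--Nash theorem, if $v$ and $Lv$ are bounded in $\Omega_r(x)$, then $v$ satisfies a scale invariant H\"older estimate in $\Omega_{r/2}(x)$, and it vanishes on $\partial\Omega$ in the Dirichlet case.

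\subsection{Local solutions}

A bounded function $h$ belongs to $\H(x,r)=\H_m(x,r)$ if there are functions $h^0=h,h^1,\ldots,h^m=0$ with $Lh^i=h^{i+1}$ in $\Omega_r(x)$. We define the seminorm
$$d(u;x,r)=\inf_{h\in\H(x,r)}\|u-h\|_{x,r},\quad r\leq1,$$
and we set $d(u;x,2)=\|u\|_\infty$. Applying \eqref{solve} $m$ times we get
\begin{equation}\label{dsmooth}
d(v;x,r)\leq Cr^{2m}\|L^mv\|_{x,r}\quad\hbox{for bounded}~v\in\Dom(L^m)~\hbox{and}~r\leq1.
\end{equation}
Fix an even Schwartz function $\Phi$ with $\widehat\Phi$ supported in $[-1,1]$ and $\Phi(\xi)=1+O(\xi^{2m})$ at the origin. Let $\Pi_\rho=\Phi(\rho\sqrt L)$.

\begin{lem}[Localization]\label{lem:local}
Let $h\in\H(x,R)$, $R\leq1$, be extended by zero. Then $\Pi_\rho h=h$ in $\Omega_{R-\rho}(x)$ for $\rho<R$. The function $\widetilde h=\Pi_{R/2}h$ equals $h$ in $\Omega_{R/2}(x)$, vanishes outside $B_{2R}(x)$, and satisfies
\begin{equation}\label{localbound}
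\|L^\tau\widetilde h\|_q\leq C_\tau R^{n/q-2\tau}\|h\|_{x,R},\quad\tau\geq0,~1\leq q\leq\infty.
\end{equation}
\end{lem}

\begin{proof}
The function $G(\xi)=(1-\Phi(\xi))/\xi^{2m}$ is even, integrable, and entire of exponential type at most one. So $\widehat G$ is supported in $[-1,1]$. Let $\varphi\in L^2(\Omega)$ have compact support in $B_{R-\rho}(x)$, and put $\psi=G(\rho\sqrt L)\varphi$. Then $\psi\in\Dom(L^m)$, and $\psi,\ldots,L^{m-1}\psi$ are test functions in $B_R(x)$. Integration by parts gives
$$\int(h-\Pi_\rho h)\varphi=\rho^{2m}\int hL^m\psi=0.$$
For integer $\tau$, \eqref{localbound} follows from the kernel bounds for the function $\xi^{2\tau}\Phi(\xi)$. The moment inequality gives the other values.
\end{proof}

We will often decompose a bounded function $u$ into local solutions. Suppose that $d(u;x,r_j)<\delta_j$ for $j\geq0$, and let $\delta_{-1}=\|u\|_\infty$. Taking differences of consecutive approximations we find $g_j\in\H(x,r_j)$ with
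\begin{equation}\label{tele}
\|g_j\|_{x,r_j}\leq\delta_j+\delta_{j-1},\qquad\Big\|u-\sum_{j=0}^Jg_j\Big\|_{x,r_J}\leq\delta_J.
\end{equation}
Let $N(x,R)\in[1,\infty]$ be the least constant, not smaller than $1$, for which the inequality in Theorem~\ref{thm:general}(a) holds with these values of $x$ and $R$. For dyadic $r\leq1$, \eqref{tele} gives
\begin{equation}\label{T}
E_\beta(u;x,r)\leq C\sum_{r\leq\rho\leq1}\min\big\{1,N(x,\rho)(r/\rho)^\beta\big\}\,d(u;x,2\rho).
\end{equation}
Here and below, sums in $\rho$ run over dyadic numbers.

\subsection{The adapted spaces}

For $\sigma>0$ and real $\tau>\sigma/2$, let $X^\sigma$ be the space with norm
$$\|u\|_{X^\sigma}=\|u\|_\infty+\sup_{0<t\leq1}t^{-\sigma/2}\|(tL)^\tau e^{-tL}u\|_\infty.$$
The choice of $\tau$ does not matter: it can be increased by the semigroup property, and decreased by integrating in $t$. One obtains the classical lifting property \cite{Komatsu}:
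\begin{equation}\label{lift}
L^{-s}:X^\sigma\to X^{\sigma+2s}~\hbox{is an isomorphism (modulo constants in the Neumann case)}.
\end{equation}

\begin{lem}\label{lem:X}
Let $0<\sigma<2m$. For bounded $u$ the following are equivalent, and the best constants are comparable after $\|u\|_\infty$ is added to them.
\begin{enumerate}[$(1)$]
\item $u\in X^\sigma$.
\item $d(u;x,r)\leq Cr^\sigma$ for all $x\in\Ob$ and $r\leq1$.
\item $u=\sum_{j\geq0}u_j$ with $\|u_j\|_\infty+r_j^{2m}\|L^mu_j\|_\infty\leq Cr_j^\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (1) and let $v=\sum_{i<m}(r^2L)^ie^{-r^2L}u/i!$. Then $\|L^mv\|_\infty\leq Cr^{\sigma-2m}$ and
$$u-v=\frac1{(m-1)!}\int_0^{r^2}(tL)^me^{-tL}u\,\frac{dt}t=O(r^\sigma).$$
So (2) follows from \eqref{dsmooth}. Assume (2). Lemma~\ref{lem:local} gives $\|u-\Pi_\rho u\|_\infty\leq C\rho^\sigma$, and (3) holds with $u_0=\Pi_1^2u$ and $u_j=(\Pi_{r_j}+\Pi_{r_{j-1}})(\Pi_{r_j}-\Pi_{r_{j-1}})u$. Finally, (3) implies $\|(tL)^me^{-tL}u_j\|_\infty\leq Cr_j^\sigma\min\{1,t/r_j^2\}^m$, and summing in $j$ gives (1).
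\end{proof}

In particular $\|\widetilde h\|_{X^\sigma}\leq CR^{-\sigma}\|h\|_{x,R}$ in Lemma~\ref{lem:local}. By (3) and De Giorgi--Nash, the elements of $X^\sigma$ are continuous on $\Ob$ and vanish on $\partial\Omega$ in the Dirichlet case. Moreover $X^3\subset\C^\gamma(\Ob)$ for some $\gamma>0$.

\subsection{Reduction to an embedding}

The estimates of order $\beta$ are governed by the embedding
\begin{equation}\label{I}
X^\beta\subset\C^\beta(U).
\end{equation}

\begin{prop}\label{prop:reduction}
Let $\beta>0$ and $m>\beta/2$.
\begin{enumerate}[$(1)$]
\item The embedding \eqref{I} implies \eqref{Sp}. It implies \eqref{S} if $\alpha<1$, and also if $U=\Omega$ and $X^\alpha$ contains all compactly supported functions of $\C^\alpha(\Omega)$.
\item Each of \eqref{I} and \eqref{Sp} implies condition {\rm(a)} of Theorem~\ref{thm:general}.
\item The estimate \eqref{S} implies \eqref{I}.
\end{enumerate}
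\end{prop}

\begin{proof}[Proof of (1), (2) and Corollary~\ref{cor:profile}]
By \eqref{gauss}, $L^{-s}L^p\subset X^{2s-n/p}$. So \eqref{I} implies \eqref{Sp}.

Next, \eqref{I} implies the pointwise inequality
\begin{equation}\label{pointwise}
\|u\|_{\beta;x}\leq C\Big(\|u\|_\infty+\sup_{r\leq1}r^{-\beta}d(u;x,r)\Big),\quad x\in K.
\end{equation}
Indeed, normalize the parenthesis to be $1$, take the functions $g_j$ of \eqref{tele}, and let $v=\sum_j\widetilde g_j$. Lemmas~\ref{lem:local} and~\ref{lem:X} give $\|v\|_{X^\beta}\leq C$ and $\|u-v\|_{x,r}\leq Cr^\beta$, and \eqref{pointwise} follows.

Suppose now that $|g(y)|\leq|y-x|^\alpha$ in $\Omega$. By \eqref{gauss}, $\|(tL)^ke^{-tL}g\|_{x,r}\leq C(r+\sqrt t)^\alpha$ for $t\leq1$. Splitting the integral in \eqref{powers} at $t=r^2$, we write $L^{-s}g=u_1+u_2$ with $\|u_1\|_{x,r}\leq Cr^\beta$ and $\|L^mu_2\|_{x,r}\leq Cr^{\beta-2m}$. (In the Neumann case the constant coming from the mean of $g$ is put in $u_2$.) By \eqref{dsmooth} and \eqref{pointwise},
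\begin{equation}\label{far}
\|L^{-s}g\|_{\beta;x}\leq C,\quad x\in K.
\end{equation}

Let $f\in\D^\alpha(U)$. Take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $K$ if $U=\Omega$, and $\zeta=1$ if $U=\Ob$. Then $\zeta f\in X^\alpha$. For $\alpha<1$ this is Lemma~\ref{lem:X}(2): we approximate by a constant, or by zero on balls that meet a Dirichlet boundary. We apply \eqref{lift} and \eqref{I} to $\zeta f$, and \eqref{far} to $(1-\zeta)f$. This proves (1). Once (3) is known, Corollary~\ref{cor:profile} follows from \eqref{far} with $g=f-f(z)$ and from (P3).

For (2), apply \eqref{I} or \eqref{Sp} to $\widetilde h$. Both $\|\widetilde h\|_{X^\beta}$ and $\|L^s\widetilde h\|_p$ are at most $CR^{-\beta}\|h\|_{x,R}$.
\end{proof}

\begin{proof}[Proof of (3)]
By \eqref{lift} it suffices to show that $X^\alpha\subset\C^\alpha(U)$. Let $\theta=\alpha/\beta<1$. By uniform boundedness, for each compact $K\subset U$ there is a compact $K'$ with $K\subset K'\subset U$ and
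\begin{equation}\label{closed}
\|L^{-s}f\|_{\beta;K}\leq C\|f\|_{\alpha;K'},\quad f\in\D^\alpha(U).
\end{equation}

\emph{Step 1: $X^\sigma\subset\C^\beta(U)$ for some $\sigma$.} Let $f\in\D^\gamma(U)$, $0<\gamma<\alpha$, and $\rho\leq1$. We can write $f=f_1+f_2$ with $f_1\in\D^\alpha(U)$, $\|f_1\|_{\alpha;K'}\leq C\rho^{\gamma-\alpha}$ and $\|f_2\|_\infty\leq C\rho^\gamma$. If $U=\Omega$, use a locally finite partition of unity and mollifiers with vanishing moments. If $U=\Ob$, extend and mollify, and in the Dirichlet case compose with $t\mapsto\operatorname{sgn}(t)(|t|-C\rho^\gamma)_+$. By \eqref{closed},
$$E_\beta(L^{-s}f;x,r)\leq C(r^\beta\rho^{\gamma-\alpha}+\rho^\gamma),\quad x\in K.$$
With $\rho=r^{1/\theta}$, (P1) gives $L^{-s}f\in\C^{\gamma/\theta}(U)$. So $X^\sigma\subset\C^\gamma(U)$ implies $X^{\sigma+2s}\subset\C^{\gamma/\theta}(U)$. Starting from $X^3$ we reach $\C^\alpha(U)$ in finitely many steps, and then $\C^\beta(U)$ by \eqref{S}.

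\emph{Step 2: every $\sigma>\beta$ works.} Suppose that $X^\sigma\subset\C^\beta(U)$, and let $u\in X^{\theta\sigma}$. Splitting the sum in Lemma~\ref{lem:X}(3), with a larger $m$ if needed, we write $u=u'+u''$ with $\|u'\|_{X^\sigma}\leq Cr^{\alpha-\beta}$ and $\|u''\|_\infty\leq Cr^\alpha$. Hence $u\in\C^\alpha(U)$, and by \eqref{S} we get $X^{\theta\sigma+2s}\subset\C^\beta(U)$. The iterates of $\sigma\mapsto\theta\sigma+2s$ converge to $\beta$, which proves the claim. Applying it to the functions $\widetilde h$ we obtain, for every $\varepsilon>0$,
\begin{equation}\label{eps}
N(y,\rho)\leq C_\varepsilon\rho^{-\varepsilon},\quad y\in K',~\rho\leq1.
\end{equation}

\emph{Step 3: a sublinear inequality for $N$.} Let $x\in K$, let $R\leq1$ be dyadic, and let $h\in\H(x,R)$ have $\|h\|_{x,R}=R^\beta$. The function $f=L^s\widetilde h$ lies in every $X^\sigma$, hence in $\D^\alpha(U)$. Put $D=R+\rho+|x-y|$. From \eqref{dsmooth} and \eqref{localbound},
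$$d(f;y,2\rho)\leq CR^\alpha\min\{1,(\rho/R)^{2m}\}.$$
At distance $\delta$ from the support of $\widetilde h$, \eqref{gauss} and \eqref{powers} give $|f|\leq CR^\beta\delta^{-2s}$. Thus $d(f;y,2\rho)\leq CR^\alpha(R/D)^{2s}$ if $|x-y|\geq4(R+\rho)$ and $\rho<1$. In all other cases $D$ is comparable to $\max\{R,\rho\}$. Since $2m>\alpha$, a geometric mean of these bounds yields $c>0$ such that
$$\rho^{-\alpha}d(f;y,2\rho)\leq C(\min\{R,\rho\}/D)^c.$$
In \eqref{T} we bound the minimum by $N^\theta(r/\rho)^\alpha$. This estimates $\|f\|_{\alpha;y}$ through (P1), and \eqref{closed} gives
\begin{equation}\label{self}
N(x,R)\leq C\sup_{y\in K'}\sum_{\rho\leq1}\Big(\frac{\min\{R,\rho\}}D\Big)^cN(y,\rho)^\theta,\quad x\in K.
\end{equation}

\emph{Step 4: $N$ is bounded.} Given a compact $K_0\subset U$, let $K$ be a compact neighborhood of $K_0$ in $U$. For $0<\varepsilon\leq c/4$ put
$$w(y,\rho)=\rho^\varepsilon\big(1+\dist(y,K_0)/\rho\big)^{-c/4}\leq1.$$
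Let $M_\varepsilon$ be the supremum of $wN$ over $y\in K'$ and dyadic $\rho\leq1$. It is finite by \eqref{eps}. For $y\in K'\setminus K$, \eqref{eps} with exponent $c/4$ bounds $wN$ independently of $\varepsilon$. For $x\in K$ we use \eqref{self} together with
$$w(x,R)\leq(D/\rho)^{c/2}w(y,\rho),\qquad wN^\theta\leq(wN)^\theta,\qquad\sum_\rho\Big(\frac{\min\{R,\rho\}}D\Big)^{c/2}\leq C.$$
We get $M_\varepsilon\leq C+CM_\varepsilon^\theta$ with $C$ independent of $\varepsilon$. Letting $\varepsilon\to0$, we see that $N$ is bounded over $K_0$. For $f\in X^\alpha$ and $x\in K_0$, \eqref{T} now gives
$$E_\beta(f;x,r)\leq C\sum_{\rho\geq r}(r/\rho)^\beta\rho^\alpha\leq Cr^\alpha.\qedhere$$
\end{proof}

\begin{rem}\label{rem:lower}
The last computation shows that condition (a) of order $\beta$ implies $X^\gamma\subset\C^\gamma(U)$ for all $0<\gamma<\beta$. In particular, the orders for which \eqref{I} holds form an interval.
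\end{rem}

\section{Compactness, approximation and an iteration lemma}\label{sec:iteration}

In this section $A\in\VMO(U)$, the domain is $C^1$ if $U=\Ob$, and $K\subset U$ is compact. Let $\omega(r)$ be defined like $\omega_K(r)$ but with $L^{n+1}$ means. It tends to zero because $A$ is bounded. If \eqref{log} holds and $K\subset\Omega$, then $\omega(r)\log(1/r)\to0$ by the John--Nirenberg inequality.

Let $x_i\in K$ and $\rho_i\to0$, and rescale $B_{\rho_i}(x_i)$ to $B_1$. Along a subsequence, the domains converge to a set $H$, which is $\R^n$ or a half space, and the coefficients converge in $L^{n+1}$ to a constant matrix $A_0$. We call the problem for $L_0=-\dive(A_0\nabla)$ in $H\cap B_1$, with the same type of condition on $\partial H$, a \emph{limit problem}.

\begin{lem}[Compactness]\label{lem:compact}
If $h_i\in\H(x_i,\rho_i)$ are uniformly bounded, then a subsequence of the rescaled functions converges, uniformly on smaller balls, to a solution of $L_0^mh=0$ for a limit problem.
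\end{lem}

\begin{proof}
By Lemma~\ref{lem:local}, the rescaled functions $L^kh_i$, $k\leq m$, are bounded on smaller balls. By the Caccioppoli and De Giorgi--Nash estimates they are bounded there in $H^1$ and in a H\"older class. We flatten the boundaries by maps that tend to the identity in $C^1$, and pass to the limit in the weak formulation.
\end{proof}

Solutions of limit problems are smooth up to $\partial H$, with uniform bounds. So we can fix $\lambda\in(0,1/4)$ such that each of them differs in $H\cap B_\lambda$ from its Taylor polynomial of degree $\lfloor\beta\rfloor$ at the origin by at most $\frac14\lambda^\beta\|h\|_\infty$. We call a linear space $\PP$ of polynomials of degree at most $\beta$ \emph{rich} at $(x,r)$ if for every $h\in\H(x,r)$ there is $Q\in\PP$ with
\begin{equation}\label{rich}
\|h-Q\|_{x,\lambda r}\leq\tfrac12\lambda^\beta\|h\|_{x,r}.
\end{equation}
Then also $\|Q\|_{x,r}\leq C\|h\|_{x,r}$. Arguing by contradiction with Lemma~\ref{lem:compact}, we see that the space of all polynomials of degree at most $\beta$ is rich for all $x\in K$ and all small $r$.

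\begin{lem}[Approximation]\label{lem:approx}
Let $x\in K$, $r\leq1$ and $B_r(x)\subset\Omega$, and let $P$ be a polynomial of degree less than $2m$. There is $h\in\H_m(x,r)$ with $\|P-h\|_{x,r}\leq C\omega(r)\|P\|_{x,r}$. Moreover $Lh=0$ if $\deg P\leq1$, and $Lh$ is constant if $\deg P=2$.
\end{lem}

\begin{proof}
Let $A_0$ be the mean of $A$ in $B_r(x)$ and $L_0=-\dive(A_0\nabla)$. If $\deg P\leq2$, put $h^1=L_0P$. Otherwise, by induction on $m$, choose $h^1\in\H_{m-1}(x,r)$ within $C\omega(r)r^{-2}\|P\|_{x,r}$ of $L_0P$. Use \eqref{solve} to solve $Lv=(L_0P-h^1)-\dive((A-A_0)\nabla P)$. Then $h=P-v$ satisfies $Lh=h^1$ and the stated bound.
\end{proof}

For a polynomial of degree at most $\beta$, let $|P|_*=|D^\beta P|$ if $\beta$ is an integer, and $|P|_*=0$ otherwise.

\begin{lem}[Iteration]\label{lem:iteration}
There is $\varepsilon>0$ with the following property. Let $\PP$ be rich at $(x,r)$ for all $r\leq R$, where $R\leq1$. Let $\N$ be a seminorm on $\PP$ such that, for some $C_0,\kappa>0$, all $P\in\PP$ and all $r\leq R$,
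\begin{equation}\label{hyp}
\N(P)\leq C_0\Big(\frac rR\Big)^\kappa r^{-\beta}\|P\|_{x,r},\qquad
r^{-\beta}d(P;x,r)\leq\N(P)+\frac{\varepsilon|P|_*}{1+\log(R/r)}.
\end{equation}
Suppose that $d(u;x,r)\leq r^\beta$ for $r\leq R$, and let $P_0\in\PP$ have $|P_0|_*=0$. Then for each $r\leq R$ there is $P\in\PP$ with
$$r^{-\beta}\|u-P\|_{x,r}+\N(P)\leq C\big(1+R^{-\beta}\|u-P_0\|_{x,R}+\N(P_0)\big),$$
where $C$ depends on $C_0$ and $\kappa$ but not on $x$ or $R$.
\end{lem}

\begin{proof}
Let $\rho_j=\lambda^jR$. Given $P_j$, put $a_j=\rho_j^{-\beta}\|u-P_j\|_{x,\rho_j}$ and $b_j=\rho_j^{-\beta}d(P_j;x,\rho_j)$. Choose $h\in\H(x,\rho_j)$ within $(2+b_j)\rho_j^\beta$ of $u-P_j$, let $Q_j$ be given by \eqref{rich}, and set $P_{j+1}=P_j+Q_j$. Then
$$a_{j+1}\leq\tfrac12a_j+C(1+b_j),\qquad\rho_j^{-\beta}\|Q_j\|_{x,\rho_j}\leq C(1+a_j+b_j).$$
Let $\mu_j=1+a_0+\max_{i\leq j}b_i$. It follows that $a_j\leq C\mu_j$ and $\|Q_j\|_{x,\rho_j}\leq C\mu_j\rho_j^\beta$. Therefore $|P_j|_*\leq Cj\mu_j$ and $\N(P_j)\leq\N(P_0)+CC_0\sum_{i<j}\lambda^{i\kappa}\mu_i$. By \eqref{hyp},
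$$\mu_j\leq1+a_0+\N(P_0)+CC_0\sum_{i<j}\lambda^{i\kappa}\mu_i+C\varepsilon\mu_j.$$
For small $\varepsilon$ the last term is absorbed, and the discrete Gronwall inequality gives $\mu_j\leq C(1+a_0+\N(P_0))$.
\end{proof}

\section{Interior regularity}\label{sec:interior}

Here $U=\Omega$ and $m=\lceil\beta\rceil$. Centers range in a compact set $K\subset\Omega$, and radii are small in terms of $K$.

\subsection{Proof of Theorem~\ref{thm:interior}: sufficiency}

Condition \eqref{coef} enters through the following lemma.

\begin{lem}\label{lem:poly}
If \eqref{coef} holds, then $d(P;x,r)\leq Cr^\beta\sum_i|D^iP(x)|$ for all polynomials $P$ of degree at most $\beta$.
\end{lem}

\begin{proof}
We use induction on $m=\lceil\beta\rceil$. By linearity it is enough to treat a fixed $P$. If $\beta\leq1$, approximate $P$ by the constant $P(x)$. Let $\beta>1$. By \eqref{coef},
$$\dive(A\nabla P)=A:D^2P+\dive A\cdot\nabla P\in\C^{\beta-2}(\Omega).$$
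Solving a Poisson equation, we write $LP=-\dive F$ near $K$ with $F\in\C^{\beta-1}$. By (P2) there is a polynomial field $G$ of degree at most $\beta-1$, with coefficients $O(\log(2/r))$, such that $\|F-G\|_{x,r}\leq Cr^{\beta-1}$. The statement of order $\beta-1$ provides $h^1\in\H_{m-1}(x,r)$ within $Cr^{\beta-1}\log(2/r)\leq Cr^{\beta-2}$ of $-\dive G$. By \eqref{solve}, the equation
$$Lv=(-\dive G-h^1)-\dive(F-G)$$
has a solution with $\|v\|_{x,r}\leq Cr^\beta$. Since $L(P-v)=h^1$, we have $P-v\in\H_m(x,r)$.
\end{proof}

Let $\PP$ consist of all polynomials of degree at most $\beta$, and let $\N(P)=C\sum_{i<\beta}|D^iP(x)|$. The first inequality in \eqref{hyp} holds with $\kappa=\beta-m+1$. If $\beta$ is not an integer, the second one is Lemma~\ref{lem:poly}. If $\beta$ is an integer, we expand $P$ at $x$, apply Lemma~\ref{lem:approx} to the part of degree $\beta$, and apply Lemma~\ref{lem:poly} to the rest. This gives
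$$r^{-\beta}d(P;x,r)\leq\N(P)+C\omega(r)|P|_*.$$
Now \eqref{log} holds by assumption if $\beta\leq2$, and by \eqref{coef} if $\beta\geq3$. So \eqref{hyp} is true when $R$ is small. Lemma~\ref{lem:iteration} with $P_0=0$ and Lemma~\ref{lem:X} yield $X^\beta\subset\C^\beta(\Omega)$.

Finally, let $f\in\C^\alpha(\Omega)$ have compact support, with $\alpha<\beta$. By (P2) and Lemma~\ref{lem:poly}, $d(f;x,r)\leq Cr^\alpha+Cr^\beta\log(2/r)$ near the support, so $f\in X^\alpha$. Proposition~\ref{prop:reduction}(1) gives \eqref{S} and \eqref{Sp}.\qed

\subsection{Proof of Theorem~\ref{thm:interior}: necessity}\label{sub:nec}

We may assume that $\beta>1$. Condition (a) holds by Proposition~\ref{prop:reduction}. Let $P(y)=(y-x)^\mu$, where $|\mu|=1$, or $|\mu|\in\{1,2\}$ if $\beta>2$. Let $h_\mu\in\H(x,R)$ be given by Lemma~\ref{lem:approx}. As $R\to0$, the functions $R^{-|\mu|}h_\mu(x+Ry)$ converge uniformly to $y^\mu$, and by (a) they are bounded in $\C^\beta$ on $B_{1/2}$. By interpolation they converge in $C^k(\overline{B_{1/4}})$ for every integer $k<\beta$, uniformly in $x\in K$. So for small $R$ the solutions $h_1,\ldots,h_n$ of $Lh=0$ that correspond to $|\mu|=1$ have a Jacobian matrix close to the identity in $B_{R/4}(x)$.

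\emph{Case $1<\beta<2$.} Given $e\in\R^n$, let $h$ be the linear combination of the $h_i$ with $\nabla h(x)=e$. For $r\leq R/4$ and a test function $\varphi$ in $B_r(x)$,
\begin{equation}\label{scaleinv}
\Big|\int Ae\cdot\nabla\varphi\Big|=\Big|\int A(e-\nabla h)\cdot\nabla\varphi\Big|\leq C(r/R)^{\beta-1}|e|\int|\nabla\varphi|.
\end{equation}
Hence $\dive A\in\C^{\beta-2}(\Omega)$.

In the other two cases we fix $R$ and work in $B_{R/4}(x)$. There $e=\sum c_i\nabla h_i$ with $c_i\in\C^{\beta-1}$. So $Ae=\sum c_iJ_i$, where the fields $J_i=A\nabla h_i$ are bounded and divergence free.

\emph{Case $\beta=2$.} On a ball of radius $r$ we have $c_i=\ell_i+O(r)$, with $\ell_i$ affine and $|\nabla\ell_i|\leq C\log(2/r)$. For $\varphi$ supported in this ball,
$$\int Ae\cdot\nabla\varphi=\sum_i\int(c_i-\ell_i)J_i\cdot\nabla\varphi-\sum_i\int\varphi\,\nabla\ell_i\cdot J_i.$$
If $\varphi$ has mean zero, we may subtract from $J_i$ its mean in the last integral. The mean oscillation of $J_i$ is $O(1/\log(2/r))$ by \eqref{log}. So both sums are $O(r^{n+1}\|\nabla\varphi\|_\infty)$, and $\dive A\in\C^0(\Omega)$.

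\emph{Case $\beta>2$.} Now $c_i\in C^1$, so $\dive(Ae)=\sum\nabla c_i\cdot J_i$ is bounded. Therefore, almost everywhere,
$$A:D^2h_\mu+\dive A\cdot\nabla h_\mu=\hbox{constant},\qquad1\leq|\mu|\leq2.$$
This is a square linear system for the entries of the symmetric matrix $A$ and of $\dive A$. Its matrix belongs to $\C^{\beta-2}$, and it is invertible for small $R$ by the convergence in $C^2$. The space $\C^{\beta-2}$ is an algebra that contains the reciprocals of its nonvanishing elements, so \eqref{coef} follows.\qed

\section{Case study: three operators in the plane}\label{sec:examples}

In this section $\Omega$ is a small disc centered at the origin of $\R^2$. We use polar coordinates $(r,\vartheta)$, the unit angular vector $e_\vartheta$, and $t=\log(1/r)$. The first two examples are of a classical radial type \cite{Meyers,JMV}.

\subsection{Coefficients that are not in VMO}

Let $A=I+(a^2-1)e_\vartheta\otimes e_\vartheta$ with $0<a<2$, $a\neq1$. A solution of $Lh=0$ in $B_R$ is a series in the functions $r^{|k|a}e^{ik\vartheta}$. So $|D^ih(y)|\leq C|y|^{a-i}R^{-a}\|h\|_{0,R}$ in $B_{R/2}$ for $i=1,2$. Together with the classical estimates away from the origin, this gives condition (a) with $\beta=a$ and $m=1$. This order is resonant, because of $r^a\cos\vartheta$. By Theorem~\ref{thm:general} and Remark~\ref{rem:lower}, the interior estimates with $\alpha<1$ hold exactly for $\beta<a$. In particular, (b) cannot be omitted from Theorem~\ref{thm:general}.

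If $a\leq\beta<1$, then \eqref{coef} holds and the estimates fail. If $1<\beta<a$, then the estimates hold and \eqref{coef} fails, since $\dive A=(1-a^2)y/|y|^2$ is homogeneous of degree $-1$.

\subsection{The order $\beta=1$}

Let $A=I+(2t^{-2}-4t^{-1})e_\vartheta\otimes e_\vartheta$. Then $|A-I|+r|\nabla A|\leq C/t$, so $A$ is continuous with modulus $O(1/\log(1/r))$. The function $u=t^2r\cos\vartheta$ solves $Lu=0$. It is not in $\C^1$, because it vanishes at the origin and is not $O(tr)$. If $\zeta$ is a cutoff equal to $1$ near the origin, then $L(\zeta u)$ is bounded, so $\zeta u\in X^2\subset X^1$. By Proposition~\ref{prop:reduction}(3), \eqref{S} fails whenever $\alpha+2s=1$.

\subsection{The order $\beta=2$}

Let $\psi=r^2\cos4\vartheta$, and let $A$ be the cofactor matrix of the Hessian of $r^2/2-\psi/(3t)$. Then $\dive A=0$, and again $|A-I|+r|\nabla A|\leq C/t$. Put
$$u=t^2r^2\cos2\vartheta+\tfrac1{12}tr^2\cos6\vartheta.$$
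We have $\Delta u=-8t\cos2\vartheta-\frac83t\cos6\vartheta+O(1)$ and $D^2u=t^2\operatorname{diag}(2,-2)+O(t)$. Since $\psi_{11}-\psi_{22}=12\cos2\vartheta+4\cos6\vartheta$,
$$(A-I):D^2u=\tfrac23t(\psi_{11}-\psi_{22})+O(1)=-\Delta u+O(1).$$
So $Lu$ is bounded and $\zeta u\in X^2$. But $u\notin\C^2$, because $u$ and $\nabla u$ vanish at the origin and $u$ is not $O(tr^2)$. Thus \eqref{coef} holds, while \eqref{S} fails whenever $\alpha+2s=2$.

\section{Boundary regularity}\label{sec:boundary}

Here $U=K=\Ob$ and $m=1$. By Proposition~\ref{prop:reduction} and Section~\ref{sec:general}, each of the estimates in Theorem~\ref{thm:boundary} is equivalent to \eqref{I}. We write $\gamma=\beta-1$ and $\delta=\dist(x,\partial\Omega)$. Near a boundary point we use coordinates centered at it in which $\Omega=\{y_n>\phi(y')\}$, with $\phi(0)=0$ and $\nabla\phi(0)=0$. We put $\varrho=y_n-\phi(y')$.

For a limit problem at the boundary, the vectors $e$ such that $e\cdot y$ is a solution form a subspace of dimension $k$. In the Dirichlet case $k=1$ and the subspace is $\R e_n$. In the Neumann case $k=n-1$ and it is $(A_0e_n)^\perp$. It contains the gradient at the origin of every solution.

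\subsection{Proof of Theorem~\ref{thm:boundary}: sufficiency}

Let first $1<\beta<2$. For $z\in\partial\Omega$, let $\PP_z$ consist of the functions $c+e\cdot(y-z)$ with $e\in V_z$, where $c=0$ in the Dirichlet case. By the Hahn--Banach theorem, \eqref{B} says that $\int Ae\cdot\nabla\varphi=\int F\cdot\nabla\varphi$ for all test functions in $B_r(x)$, with $\|F\|_\infty$ bounded by the factor in front of $\int|\nabla\varphi|$. Thus \eqref{solve} gives
\begin{equation}\label{dz}
d(P;z,r)\leq Cr^\beta|\nabla P|,\quad P\in\PP_z.
\end{equation}
In the Dirichlet case we first replace $y_n$ by $\varrho$, which changes the function by $O(r^\beta)$ and its gradient by $O(r^\gamma)$. In the same way, if $z$ is nearest to $x\in\Omega$, then for all affine $P$ and $r\leq\min\{\delta,1\}$,
\begin{equation}\label{dx}
d(P;x,r)\leq r^\beta\N_x(P),\qquad\N_x(P):=C\big(|\nabla P|+\delta^{-\gamma}\dist(\nabla P,V_z)\big).
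\end{equation}

We claim that $\PP_z$ is rich at $(z,r)$ for all $z$ and all small $r$. Otherwise, apply Lemma~\ref{lem:compact} to normalized counterexamples at $(z_i,\rho_i)$, with $\rho_i\to0$ and $V_{z_i}\to V$. By \eqref{dz}, $e\cdot y$ solves the limit problem for every $e\in V$. As $\dim V=k$, these are all its linear solutions. So the first order Taylor polynomial of the limit is a limit of rescaled elements of $\PP_{z_i}$, and \eqref{rich} holds for large $i$. This contradiction proves the claim.

Fix $R_0$ so small that $\PP_z$ is rich at $(z,r)$, and the affine functions are rich at $(x,r)$, for all $r\leq R_0$. Let $\|u\|_\infty\leq1$ and $d(u;x,r)\leq r^\beta$ for all $x$ and $r$. Lemma~\ref{lem:iteration} at $z$, with $\N(P)=C|\nabla P|$ and $P_0=0$, gives for each $r\leq R_0$ some $P_{z,r}\in\PP_z$ with
$$r^{-\beta}\|u-P_{z,r}\|_{z,r}+|\nabla P_{z,r}|\leq C.$$
If $\delta\leq R_0/2$, this already gives $E_\beta(u;x,r)\leq Cr^\beta$ for $r\geq\delta$. For $r\leq\delta$ we apply Lemma~\ref{lem:iteration} at $x$, with all affine functions, $R=\delta$, $\N=\N_x$ and $P_0=P_{z,2\delta}$. Its hypotheses hold by \eqref{dx} and because
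$$\N_x(P)\leq C\delta^{-\gamma}|\nabla P|\leq C(r/\delta)^\gamma r^{-\beta}\|P\|_{x,r}.$$
Since $\nabla P_0\in V_z$, we have $\N_x(P_0)\leq C$, and again $E_\beta(u;x,r)\leq Cr^\beta$. If $\delta>R_0/2$ we take $R=R_0/2$ and $P_0=0$. This proves \eqref{I}.

For $\beta<1$ the same argument applies with $\N=0$. We use constants at interior points and at Neumann boundary points, and $\PP_z=\{0\}$ at Dirichlet boundary points. These spaces consist of exact solutions, and they are rich by Lemma~\ref{lem:compact}.\qed

\subsection{Proof of Theorem~\ref{thm:boundary}: necessity}

Assume \eqref{I} with $1<\beta<2$, so that (a) holds on $\Ob$. The proof of \eqref{scaleinv} applies, with uniform constants, to every ball $B_R(x)\subset\Omega$ with $R\leq R_0$, for some fixed $R_0$. Taking $R=\min\{\delta,R_0\}$ we get
\begin{equation}\label{all}
\Big|\int_\Omega Ae\cdot\nabla\varphi\Big|\leq C\Big(\frac r{r+\delta}\Big)^\gamma|e|\int_\Omega|\nabla\varphi|
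\end{equation}
for all $e$ and all test functions in $B_r(x)$, the case $r\geq R/4$ being trivial.

Define $V_z=\{\nabla u(z):u\in X^\beta\}$. If $e\in V_z$, then $d(e\cdot(y-z);z,r)=O(r^\beta)$. By Lemma~\ref{lem:compact}, $e\cdot y$ solves a limit problem at $z$, which we fix along a sequence $\rho_i\to0$. So $\dim V_z\leq k$, and $V_z\subset\R\nu(z)$ in the Dirichlet case.

Conversely, each linear solution $e\cdot y$ of this limit problem is within $o(\rho_i)$ of some $h_i\in\H(z,\rho_i)$. In the Dirichlet case this follows from \eqref{solve}, because $L\varrho=-\dive(A\nabla\varrho-A_0e_n)$. In the Neumann case $A_0e=(\xi,0)$, and flattening the boundary shows that the field $(\xi,\xi\cdot\nabla\phi(y'))$ is orthogonal to the gradients of all test functions. We then apply \eqref{solve} with $F=Ae-(\xi,\xi\cdot\nabla\phi)$. By (a) and (P3) at radius $\tau\rho_i$,
$$|\nabla h_i(z)-e|\leq C\big(\tau^\gamma+o(1)/\tau\big),\quad0<\tau<1.$$
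So $\nabla h_i(z)\to e$. Hence there are $k$ local solutions with independent gradients at $z$. Their localizations belong to $X^\beta$. Their gradients are therefore of class $C^{0,\gamma}$ near $z$ and form a basis of $V_{z'}$ for all nearby $z'\in\partial\Omega$. Thus $V_z$ is a $C^{0,\gamma}$ field of dimension $k$. In the Dirichlet case this means that $\nu\in C^{0,\gamma}$, so $\Omega$ is a $C^{1,\gamma}$ domain.

It remains to prove \eqref{B}. By \eqref{all} we may assume that $e\in V_z$ and that $r+\delta$ is small. Cover $\partial\Omega$ by finitely many of the neighborhoods just found. We obtain a solution $h$ in a set containing $z$ and $\Omega_r(x)$, with $\nabla h(z)=e$ and $[\nabla h]_{C^{0,\gamma}}\leq C|e|$. For $e'=\nabla h(x)$,
$$\Big|\int_\Omega Ae'\cdot\nabla\varphi\Big|=\Big|\int_\Omega A(e'-\nabla h)\cdot\nabla\varphi\Big|\leq Cr^\gamma|e|\int_\Omega|\nabla\varphi|.$$
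Since $|e-e'|\leq C\delta^\gamma|e|$, \eqref{all} gives the same bound for $e-e'$.\qed

\begin{rem}[Neumann estimates in $C^1$ domains]\label{rem:Neumann}
Let $\Omega=\{r<g(\vartheta)\}\subset\R^2$, where $g>0$ is only of class $C^1$. Whitney's extension theorem gives $\Psi\in C^1(\Ob)\cap C^\infty(\Omega)$ that agrees with $r-g(\vartheta)$ to first order on $\partial\Omega$ and satisfies $|D^2\Psi|\leq C/\delta$. Near $\partial\Omega$ let $A$ be given in the polar frame by
$$\begin{pmatrix}M&-\Psi_\vartheta\\-\Psi_\vartheta&r\Psi_r\end{pmatrix},$$
with $M$ large, and extend it to the rest of $\Omega$ as a smooth elliptic matrix. Then $A$ is continuous on $\Ob$, and $|\nabla A|\leq C/\delta$ gives \eqref{all}. Since $A\nabla\vartheta=\nabla^\perp\Psi$, the smooth function $\vartheta$ solves the Neumann problem locally. The last paragraph of the proof above gives \eqref{B} with $V_z=z^\perp$. So the global Neumann estimates hold for all $\beta<2$.
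\end{rem}

\section{The case of measurable coefficients}\label{sec:general}

We show that each of \eqref{I} and \eqref{Sp} implies (b), and that (a) and (b) together imply \eqref{I}. By Proposition~\ref{prop:reduction} this proves Theorem~\ref{thm:general}.

Given $x\in K$, write $|h|_j=r_j^{-\beta}\|h\|_{x,r_j}$, and let $\kappa=\beta-\lfloor\beta\rfloor>0$. A polynomial of degree less than $\beta$ satisfies $|P|_k\leq C2^{-\kappa T}|P|_{k+T}$ for all integers $T\geq0$. Applying this to $T_xh$ and using (P3), we find that
\begin{equation}\label{gap}
E_\beta(h;x,r)\leq\eta r^\beta~\hbox{for all}~r\leq r_k\quad\Longrightarrow\quad|h|_k\leq C\eta+C2^{-\kappa T}|h|_{k+T}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:general}: necessity}

Suppose that $\beta$ is resonant on $K$. For arbitrarily large $T$ there are $x\in K$, $k\geq T$ and $h\in\H(x,r_{k-T})$ with $M^{-1}\leq|h|_j\leq M$ for $|j-k|\leq T$. Let $v_j$ be the localization of $h$ regarded as an element of $\H(x,r_j)$, and put
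$$u=\sum_{j=k-T}^{k-1}v_j.$$
Then $u=Th$ in $\Omega_{r_k}(x)$, and $\|u\|_{X^\beta}\leq CM$ by Lemma~\ref{lem:X}.

If $\beta=2s-n/p$, then \eqref{localbound} gives $\|L^sv_j\|_q\leq CMr_j^{n/q-n/p}$ for $q=1,\infty$. The $J$-method description of $L^p=(L^1,L^\infty)_{1-1/p,p}$ yields $\|L^su\|_p\leq CMT^{1/p}$.

So under either \eqref{I} or \eqref{Sp}, the hypothesis of \eqref{gap} holds with $\eta=CMT^{1/p-1}$, where $p=\infty$ in the first case. It follows that $M^{-1}\leq CM(T^{1/p-1}+2^{-\kappa T})$, which is false for large $T$.\qed

\subsection{Proof of Theorem~\ref{thm:general}: sufficiency}

Assume (a), with constant $N$, and (b) on $K$. Let $x\in K$, and let $g_j\in\H(x,r_j)$ satisfy $|g_j|_j\leq1$ for $0\leq j\leq J$. By \eqref{tele} and Lemma~\ref{lem:X}, it suffices to bound
$$S=r_J^{-\beta}E_\beta(g_0+\cdots+g_J;x,r_J)$$
independently of $x$, $J$ and the $g_j$. Condition (a) alone gives only $S\leq N(J+1)$. We first control the sums whose Taylor polynomial vanishes.

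\begin{lem}\label{lem:flat}
Let $|c_j|\leq1$ and $w_k=\sum_{j\leq\min\{k,J\}}c_jg_j$. If $T_xw_J=0$, then $\sup_k|w_k|_k\leq C_1$, where $C_1$ does not depend on $x$, $J$, the $g_j$ or the $c_j$.
\end{lem}

\begin{proof}
The number $W=\sup_k|w_k|_k$ is finite by (a) and (P3). Let $T$ be a large integer, and suppose that $W\geq C'2^{2T\beta}$ with $C'$ large. Choose $k$ with $|w_k|_k\geq W/2$. Since $|w_k|_k\leq C2^{k\beta}$, we have $k\geq T$. Let $h=w_{k-T}/W\in\H(x,r_{k-T})$. For $|i-k|\leq T$,
$$|h-w_i/W|_i\leq C2^{2T\beta}/W\leq1/4.$$
Hence $|h|_i\leq2$ for these $i$, and $|h|_k\geq1/4$.

Let $k-T\leq i\leq k$. By (a), the hypothesis of \eqref{gap} holds with $\eta=N|h|_i$, so
$$1/4\leq CN|h|_i+2C2^{-\kappa T}.$$
For large $T$ we conclude that $c\leq|h|_i\leq2$ for $k-T\leq i\leq k$, with $c>0$ independent of $T$. By (b) this is impossible for some value of $T$ that depends only on $L$, $K$ and $\beta$. For that value, $W<C'2^{2T\beta}$.
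\end{proof}

To reach general sums we use that Taylor polynomials lie in a space of finite dimension, which we denote by $q-1$. By the Hahn--Banach theorem there is a linear functional $\ell$ with
$$|\ell(v)|\leq r_J^{-\beta}E_\beta(v;x,r_J)\quad\hbox{for all}~v,\qquad\ell(g_0+\cdots+g_J)=S.$$
By (a), the partial sums of $\sum\ell(g_j)$ go from $0$ to $S$ in steps of size at most $N$. We cut at the first times they reach $S/q,\ldots,(q-1)S/q$. This splits $\{0,\ldots,J\}$ into consecutive, possibly empty, intervals $I_1,\ldots,I_q$ such that $G_i=\sum_{j\in I_i}g_j$ satisfies
$$\ell(G_i)\geq S/q-N.$$

The $q$ polynomials $T_xG_i$ are linearly dependent. So $\sum a_iT_xG_i=0$ for some numbers $a_i$ with $\max|a_i|=1$. Apply Lemma~\ref{lem:flat} with $c_j=a_i$ for $j\in I_i$. Since $w_k\in\H(x,r_k)$, condition (a) gives $|\ell(w_k)|\leq NC_1$ for all $k\leq J$. Each $a_iG_i$ is the difference of two of the functions $0,w_0,\ldots,w_J$. Choosing $i$ with $|a_i|=1$ we obtain $S/q-N\leq2NC_1$. This is the required bound on $S$.\qed

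\begin{rem}\label{rem:nores}
If $\Omega$ is a $C^1$ domain and $A\in\VMO(\Ob)$, no noninteger order is resonant. Otherwise Lemma~\ref{lem:compact} would produce a smooth function $h$ whose supremum on $H\cap B_\rho$ is comparable to $\rho^\beta$ for all small $\rho$, which Taylor's formula excludes. In this case the estimates of any noninteger order are equivalent to (a) alone. For noninteger $\beta>1$, the classical Schauder theory gives (a) when $A\in\C^{\beta-1}(\Ob)$ and $\partial\Omega$ is of class $\C^\beta$. So under these assumptions \eqref{S} holds in $\Ob$ for all $s>0$ and $0<\alpha<1$ with $\alpha+2s=\beta$, with no loss in the exponent.
\end{rem}

\end{document}
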